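\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\EM}{E(\mathcal M,\tau)}

\begin{document}

\title[Subsequence splitting]{A short proof of subsequence splitting in
non-commutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a von Neumann algebra with a faithful normal semi-finite trace
$\tau$, and let $E$ be a symmetric quasi-Banach function space on the half
line. We give a short direct proof of Randrianantoanina's
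Kadec--Pe\l czy\'nski decomposition for bounded sequences in $\EM$. The
splitting projections are written down explicitly from spectral projections,
and equi-integrability follows from dominated convergence in $E$. No
convexity is needed, and the lower $q$-estimate can be weakened to the
requirement that $E$ be a KB-space. This requirement is also necessary for
the decomposition to hold for all $\M$.
\end{abstract}

\maketitle

\section{Introduction}

Kadec and Pe\l czy\'nski \cite{KP} observed that a bounded sequence in
$L^p[0,1]$, $1\le p<\infty$, becomes equi-integrable once one passes to a
subsequence and subtracts a disjointly supported sequence. Weis \cite{W}
determined the Banach lattices that admit such a splitting; they include the
order continuous rearrangement invariant spaces with the Fatou property.
Randrianantoanina \cite[Theorem~3.1]{R1} established the splitting in the
space $\EM$ over any semi-finite von Neumann algebra, for $E$ an order
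continuous symmetric quasi-Banach function space that is $\alpha$-convex and
has a non-trivial lower $q$-estimate, both with constant $1$. His proof
maximizes a modulus of non-equi-integrability and then argues twice by
contradiction. It relies on a H\"older inequality for symmetric operator
spaces, and on a non-commutative lower estimate for the four corners of an
operator taken from \cite{D3LS}.

Other methods are known in neighbouring settings. The splitting holds in
Haagerup $L^p$-spaces \cite{R2}, where Raynaud and Xu \cite{RX} recovered it
from the structure of ultrapowers. For separable symmetric Banach spaces with
the Fatou property there are decompositions into an equimeasurable, a disjoint
and a norm null sequence; see Sukochev \cite{S}, Dodds, Semenov and Sukochev
\cite{DSS}, and Dodds, Dodds and Sukochev \cite{DDS}. That conclusion is a
different one, since an equimeasurable sequence need not be equi-integrable
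when the trace is infinite. For ideals of $\mathcal B(H)$ there is Arazy's
decomposition \cite{A}, recently simplified and extended to quasi-Banach
ideals by Huang, Sukochev and Zanin \cite[Theorem~5.1]{HSZ}.

The aim of this note is a direct proof of the full theorem of \cite{R1}. We
exhaust the supports of a bounded sequence $\{x_n\}$ by projections $r_k$ of
finite trace, pick a subsequence $\{x_{n_k}\}$, and remove from $r_k$ the
spectral subspaces on which the $x_{n_l}$, $l\ge k$, or their adjoints are
large. For the resulting projections $g_k$, the singular value functions of
all the $x_{n_k}g_k$ lie below a single function in $E$. Moreover, if
$e_m\downarrow0$, then $x_{n_k}g_ke_m\to0$ in measure, uniformly in $k$.
Dominated convergence in $E$ ends the proof. There is no extremal problem, no
division into cases, no ultrapower and no reduction to countably decomposable
algebras. The geometry of $\EM$ is not used at all, and so the argument covers
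every symmetric quasi-Banach KB-space.

Several ingredients are borrowed. Applying Helly's selection theorem to
decreasing rearrangements is the method behind the equimeasurable
decompositions of \cite{S,DSS,DDS}. Adding summable errors to the Helly limit
to obtain a common majorant is a familiar device, used for instance in
\cite[Lemma~4.1]{QL}. Tail suprema of projections with summable traces come
from the usual proof of Egorov's theorem. The strategy of discarding both a
projection of small trace and the complement of a projection of finite trace
is already in \cite{R1}. The scalar limits $c_{ij}$ below play a role similar
to that of the weak operator limits of $x_n^*x_n$ and $x_nx_n^*$ in
\cite{HSZ}. Our contribution is the simultaneous choice
\eqref{choice1}--\eqref{choice2}, after which explicit projections suffice.

Our sources for background are \cite{T} for projections and traces and
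\cite{FK} for singular values. Statements of \cite{R1} are numbered as in its
arXiv version.

\section{Definitions and preliminary results}

Let $\M$ be a von Neumann algebra with identity $\one$, operator norm
$\|\cdot\|_\infty$ and a faithful normal semi-finite trace $\tau$. Kaplansky's
formula $e\vee f-f\sim e-e\wedge f$ \cite[Proposition~V.1.6]{T} and normality
give, for arbitrary projections,
\begin{equation}\label{kaplansky}
\tau\Big(\bigvee_n e_n\Big)\le\sum_n\tau(e_n),
\qquad
\tau\big(e-e\wedge(\one-h)\big)\le\tau(h).
\end{equation}
For a $\tau$-measurable operator $x$, let $e^{|x|}$ be the spectral measure of
$|x|$, let $\|x\|_2=\tau(x^*x)^{1/2}$, and put
\[
\mu_t(x)=\min\{\lambda\ge0:\ \tau(e^{|x|}(\lambda,\infty))\le t\},\qquad t>0.
\]
The function $\mu(x)$ is non-increasing, and $\mu(e)=\chi_{(0,\tau(e))}$ for a
projection $e$. For a function $f$ on $\R^+=(0,\infty)$, $\mu(f)$ is the
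decreasing rearrangement of $|f|$. We use the following rules from
\cite[Section~2]{FK}, in which $a,b\in\M$:
\begin{equation}\label{rules}
\begin{gathered}
\mu(x^*)=\mu(x),\qquad \mu(axb)\le\|a\|_\infty\|b\|_\infty\,\mu(x),\\
\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad
\mu_{s+t}(xy)\le\mu_s(x)\mu_t(y),\\
\mu_t(a)\le\|a\|_\infty,\qquad \mu_t(a)\le t^{-1/2}\|a\|_2 .
\end{gathered}
\end{equation}
Our projections will be built from
\[
s_t(x):=e^{|x|}(\mu_t(x),\infty)\vee e^{|x^*|}(\mu_t(x),\infty),\qquad t>0.
\]
These increase with $t$, and the definitions together with \eqref{kaplansky}
give
\begin{equation}\label{cut}
s_t(x^*)=s_t(x),\quad \tau(s_t(x))\le2t,\quad
\|x(\one-s_t(x))\|_\infty\le\mu_t(x).
\end{equation}

\begin{definition}
A \emph{symmetric quasi-Banach function space} is a quasi-Banach space $E$ of
measurable functions on $\R^+$ that contains the indicators of sets of finite
measure, and in which $g\in E$ and $\mu(f)\le\mu(g)$ imply $f\in E$ and
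$\|f\|_E\le\|g\|_E$. It has a \emph{lower $q$-estimate}, where $0<q<\infty$,
if for some constant $L$,
\[
\Big(\sum\|f_n\|_E^q\Big)^{1/q}\le L\Big\|\sum f_n\Big\|_E
\]
for all finite disjoint families in $E$. It is a \emph{KB-space} if every norm
bounded increasing sequence of non-negative functions in $E$ converges in
norm.
\end{definition}

From now on $E$ is a symmetric quasi-Banach function space, $C\ge1$ is the
constant in its quasi-triangle inequality, and
\[
\omega(t):=1/\|\chi_{(0,t)}\|_E .
\]
The space $\EM$ consists of the $\tau$-measurable $x$ with $\mu(x)\in E$, and
we write $\|x\|_E=\|\mu(x)\|_E$. We have
\begin{equation}\label{basic}
\mu_t(x)\le\omega(t)\|x\|_E,\qquad
\|x+y\|_E\le2C^2(\|x\|_E+\|y\|_E).
\end{equation}
The first inequality holds because $\mu_t(x)\chi_{(0,t)}\le\mu(x)$. For the
second, $\mu(x+y)\le u(\cdot/2)$ with $u=\mu(x)+\mu(y)$, and $u(\cdot/2)$ is
equimeasurable with a sum of two disjoint copies of $u$.

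\begin{definition}[\cite{R1}]
A bounded set $K\subset\EM$ is \emph{$E$-equi-integrable} if
$\sup_{x\in K}\|e_mxe_m\|_E\to0$ whenever $\{e_m\}_{m=1}^\infty$ are
projections in $\M$ with $e_m\downarrow0$.
\end{definition}

The next two lemmas are standard facts about functions. We include proofs to
cover the quasi-normed case. Note first that if $0\le f_n\uparrow f$ and
$\|f_n\|_E\le1$, then $f<\infty$ a.e., since by \eqref{basic} the set
$\{f>\omega(t)\}$ has measure at most $t$ for every $t>0$. If such a sequence
converges in norm, its limit is $f$, because the positive cone of $E$ is
closed.

\begin{lemma}\label{lower}
If $E$ has a lower $q$-estimate, then $E$ is a KB-space.
\end{lemma}

\begin{proof}
Let $0\le f_n\uparrow f$ with $\|f_n\|_E\le1$, and let $0<\varepsilon<1$. The
sets $A_n=\{f_n\ge(1-\varepsilon)f\}$ increase to $\R^+$ up to a null set, and
$\|f\chi_{A_n}\|_E\le(1-\varepsilon)^{-1}$. The sequence $\{f\chi_{A_n}\}$ is
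Cauchy. Otherwise its differences would provide infinitely many disjoint
functions with norms bounded away from $0$ and with bounded partial sums,
contrary to the lower estimate. Hence $f\in E$ and $f\chi_{A_n}\to f$ in norm.
Since $0\le f-f_n\le\varepsilon f+(f-f\chi_{A_n})$, we get
$\limsup_n\|f-f_n\|_E\le C\varepsilon\|f\|_E$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{lemma}\label{KB}
Let $E$ be a KB-space and let $0\le f_n\in E$.
\begin{itemize}
\item[(a)] If $\sup_n\|f_n\|_E<\infty$ and $f_n\to f$ a.e., then $f\in E$.
\item[(b)] If $f_n\le F\in E$ and $f_n\to0$ a.e., then $\|f_n\|_E\to0$.
\item[(c)] $\omega(t)\to0$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), apply the definition to $\inf_{l\ge n}f_l\uparrow f$ and to
$F-\sup_{l\ge n}f_l\uparrow F$. For (c), the increasing sequence
$\{\chi_{(0,n)}\}$ is not Cauchy, as its consecutive differences all have the
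same non-zero norm. It is therefore unbounded.
\end{proof}

The last lemma applies (b) to singular value functions.

\begin{lemma}\label{criterion}
Let $E$ be a KB-space, let $\{a_k\}_{k=1}^\infty$ lie in the unit ball of
$\EM$, and let $\{g_k\}_{k=1}^\infty$ and $\{e_m\}_{m=1}^\infty$ be
projections in $\M$. Suppose that
\begin{itemize}
\item[(A)] there is $F\in E$ with $\mu(a_kg_k)\le F$ for all $k$;
\item[(B)] $\lim_{m}\sup_k\|s_i(a_k)g_ke_m\|_2=0$ for every $i\in\N$.
\end{itemize}
Then $\lim_m\sup_k\|a_kg_ke_m\|_E=0$.
\end{lemma}

\begin{proof}
Put $u_m=\sup_k\mu(a_kg_ke_m)$, so that $u_m\le F$. Write
\[
a_kg_ke_m=a_k(\one-s_i(a_k))g_ke_m+a_k\cdot s_i(a_k)g_ke_m .
\]
By \eqref{rules}, \eqref{cut} and \eqref{basic},
\[
u_m(3t)\le\omega(i)+\omega(t)\,t^{-1/2}\sup_k\|s_i(a_k)g_ke_m\|_2 .
\]
Let $m\to\infty$ and then $i\to\infty$. By (B) and Lemma~\ref{KB}(c),
$u_m\to0$ pointwise. Hence $\sup_k\|a_kg_ke_m\|_E\le\|u_m\|_E\to0$ by
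Lemma~\ref{KB}(b).
\end{proof}

To verify (B) we shall use a consequence of the normality of $\tau$: for
projections $g$ and $e_m$,
\begin{equation}\label{normal}
\tau(g)<\infty,\ \ e_m\downarrow0
\quad\Longrightarrow\quad
\|ge_m\|_2^2=\tau(ge_mg)\to0 .
\end{equation}

\section{The Kadec--Pe\l czy\'nski theorem for symmetric KB-spaces}

The following statement contains \cite[Theorem~3.1]{R1}.

\begin{theorem}\label{main}
Let $E$ be a symmetric quasi-Banach function space on $\R^+$ that has a lower
$q$-estimate for some $q<\infty$ or, more generally, is a KB-space. Every
bounded sequence $\{x_n\}_{n=1}^\infty$ in $\EM$ has a subsequence
$\{x_{n_k}\}_{k=1}^\infty$ for which there are projections $p_k\downarrow0$ in
$\M$ and bounded sequences $\{y_k\}_{k=1}^\infty$, $\{z_k\}_{k=1}^\infty$ in
$\EM$ satisfying:
\begin{itemize}
\item[(i)] $x_{n_k}=y_k+z_k$ for each $k$;
\item[(ii)] $p_ky_kp_k=0$ for each $k$, and the set $\{y_k:k\ge1\}$ is
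$E$-equi-integrable;
\item[(iii)] $p_kz_kp_k=z_k$ for each $k$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lower}, $E$ is a KB-space. We may assume $\|x_n\|_E\le1$, so
that $\mu(x_n)\le\omega$. The projections
\[
r_k:=\bigvee_{n\le k}s_k(x_n)
\]
have finite trace and increase to a projection $r$. For $k\ge n$, \eqref{cut}
shows that $x_n(\one-r)$ and $x_n^*(\one-r)$ have operator norm at most
$\omega(k)$. Since $\omega(k)\to0$, we have $x_n=rx_nr$ for all $n$.

\smallskip
\noindent\emph{Step 1: the subsequence.}
The functions $\mu(x_n)$ are monotone and bounded by $\omega$, and
$0\le\tau(s_i(x_n)r_j)\le2i$. By Helly's selection theorem and a diagonal
argument, there is an infinite set of indices $n$ along which
\[
\mu(x_n)\to f\ \text{ pointwise},\qquad
\tau(s_i(x_n)r_j)\to c_{ij}\ \text{ for all } i,j\in\N .
\]
Here $f\in E$ by Lemma~\ref{KB}(a). As $j\to\infty$, $c_{ij}$ increases to a
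limit $c_i\le2i$.

Let $b_k:=\omega(2^{-k})\chi_{(0,\tau(r_k))}\in E$. For fixed $k$,
Lemma~\ref{KB}(b) shows that $\min\{|\mu(x_n)-f|,b_k\}\to0$ in $E$ along the
same indices. So we can choose $n_1<n_2<\cdots$ such that $a_k:=x_{n_k}$
satisfies
\begin{gather}
\|d_k\|_E\le(2C)^{-k},\quad\text{where } d_k:=\min\{|\mu(a_k)-f|,\,b_k\},
\label{choice1}\\
|\tau(s_i(a_k)r_j)-c_{ij}|\le1/k\quad\text{for all } i,j\le k.
\label{choice2}
\end{gather}
The partial sums of $\sum_kd_k$ have norm at most $\sum_kC^k\|d_k\|_E\le1$.
Therefore $F:=f+\sum_kd_k$ belongs to $E$.

\smallskip
\noindent\emph{Step 2: the projections.}
Define
\[
h_k:=\bigvee_{l\ge k}s_{2^{-l}}(a_l),\qquad
g_k:=r_k\wedge(\one-h_k),\qquad p_k:=r-g_k .
\]
The $h_k$ decrease, so the $g_k$ increase. By \eqref{kaplansky} and
\eqref{cut},
\begin{equation}\label{defect}
\tau(r_k-g_k)\le\tau(h_k)\le2^{2-k}.
\end{equation}
Let $p=\bigwedge_kp_k$. Since $pg_k=0$, we have
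$\tau(pr_kp)=\tau(p(r_k-g_k)p)\le2^{2-k}$. But $pr_kp\uparrow p$, so
$\tau(p)=0$. Thus $p_k\downarrow0$.

\smallskip
\noindent\emph{Step 3: equi-integrability.}
Let $e_m\downarrow0$ be projections in $\M$. We check the two hypotheses of
Lemma~\ref{criterion}.

Since $g_k\le\one-s_{2^{-k}}(a_k)$, we have
$\|a_kg_k\|_\infty\le\omega(2^{-k})$. As $g_k\le r_k$, it follows that
$\mu(a_kg_k)\le\omega(2^{-k})\mu(r_k)=b_k$. Hence
\[
\mu(a_kg_k)\le\min\{\mu(a_k),b_k\}\le f+d_k\le F,
\]
which is (A).

For (B), fix $i$ and let $j\ge i$. If $k>j$, then $g_k-g_j$ is a projection
dominated by $(r_k-r_j)+(r_j-g_j)$. So \eqref{choice2} and \eqref{defect} give
\[
\|s_i(a_k)(g_k-g_j)\|_2^2=\tau\big(s_i(a_k)(g_k-g_j)\big)
\le c_i-c_{ij}+\frac2j+2^{2-j}=:\eta_j .
\]
Consequently
\[
\|s_i(a_k)g_ke_m\|_2\le\eta_j^{1/2}+\|g_je_m\|_2 .
\]
This bound also holds for $k\le j$, because then $g_k=g_kg_j$. By
\eqref{normal},
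\[
\limsup_{m\to\infty}\,\sup_k\|s_i(a_k)g_ke_m\|_2\le\eta_j^{1/2}.
\]
Since $\eta_j\to0$ as $j\to\infty$, (B) follows.

Both verifications apply unchanged to $a_k^*$, because $\mu(a_k^*)=\mu(a_k)$
and $s_t(a_k^*)=s_t(a_k)$. Lemma~\ref{criterion} now yields
\begin{equation}\label{onesided}
\lim_{m\to\infty}\sup_k\big(\|a_kg_ke_m\|_E+\|e_mg_ka_k\|_E\big)=0 .
\end{equation}
Put $z_k=p_ka_kp_k$ and $y_k=a_k-z_k$. These sequences are bounded and satisfy
(i), (iii) and $p_ky_kp_k=0$. From $a_k=ra_kr$ and $r=g_k+p_k$ we get
$y_k=a_kg_k+g_ka_kp_k$, so
\[
\|e_my_ke_m\|_E\le2C^2\big(\|a_kg_ke_m\|_E+\|e_mg_ka_k\|_E\big).
\]
By \eqref{onesided}, the set $\{y_k:k\ge1\}$ is $E$-equi-integrable.
\end{proof}

\begin{remarks}
(1) Since $g_ka_k=(\one-p_k)a_k$, formula \eqref{onesided} also gives the
one-sided splitting of \cite[Corollary~3.9]{R1}, with the same projections.

(2) If $\tau(\one)<\infty$, one can take $r_k=\one$ and omit \eqref{choice2}.
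Indeed, $\|g_k-g_j\|_2^2\le2^{2-j}$ for $k>j$ then follows from \eqref{defect}
alone.

(3) An order continuous space with the Fatou property is a KB-space, so the
theorem applies to it. In the arXiv version of \cite{R1} the Banach case of
this assertion (Corollary~3.8) is deduced from the claim that such a space has
a lower $q$-estimate. That claim fails for the Lorentz space with norm
$\int_0^\infty\mu_t(f)(1+t)^{-1}\,dt$, in which
$\|\chi_{(0,n)}\|=\log(1+n)$ grows more slowly than every $n^{1/q}$. The
corollary itself is true, as the next result shows.
\end{remarks}

The version with orthogonal projections follows by the gliding hump argument
of \cite[Theorem~3.7]{R1}, which we include for completeness.

\begin{corollary}
Let $E$ be as in Theorem~\ref{main}. For every bounded sequence
$\{x_n\}_{n=1}^\infty$ in $\EM$ there are a subsequence
$\{x'_j\}_{j=1}^\infty$ and mutually orthogonal projections
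$\{\pi_j\}_{j=1}^\infty$ in $\M$ such that $\{x'_j-\pi_jx'_j\pi_j:j\ge1\}$ is
$E$-equi-integrable.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{criterion} to a constant sequence with $g_k=\one$, using
\eqref{normal} for (B). It shows that $\|xe_m\|_E\to0$ for every $x\in\EM$ and
$e_m\downarrow0$. Taking adjoints, also $\|e_mx\|_E\to0$. In particular, norm
null sequences are $E$-equi-integrable.

Take the decomposition of Theorem~\ref{main}. For fixed $k$, as $l\to\infty$,
\[
z_k-(p_k-p_l)z_k(p_k-p_l)=z_kp_l+p_lz_k(p_k-p_l)\longrightarrow0
\quad\text{in }\EM .
\]
So we can choose $k_1<k_2<\cdots$ such that, with
$\pi_j=p_{k_j}-p_{k_{j+1}}$, the operators $v_j=z_{k_j}-\pi_jz_{k_j}\pi_j$
tend to $0$ in norm. For $x'_j=x_{n_{k_j}}$ we have
$x'_j-\pi_jx'_j\pi_j=y_{k_j}+v_j$, a sum of two $E$-equi-integrable sequences.
\end{proof}

We close by showing that the hypothesis on $E$ cannot be weakened. For Banach
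spaces, compare \cite{W}.

\begin{proposition}
Let $E$ be a symmetric quasi-Banach function space on $\R^+$. If the
conclusion of Theorem~\ref{main} holds for $\M=L^\infty(\R^+)$ with the
Lebesgue integral, then $E$ is a KB-space.
\end{proposition}

\begin{proof}
Let $0\le f_n\uparrow f$ with $\|f_n\|_E\le1$; recall that $f<\infty$ a.e. By
assumption there are a subsequence and indicator functions $p_k\downarrow0$
such that the functions $y_k=(1-p_k)f_{n_k}$ form an $E$-equi-integrable set.
Clearly $y_k\uparrow f$ a.e. By Egorov's theorem there are sets $B_m$ of
finite measure, increasing to $\R^+$ up to a null set, on each of which this
convergence is uniform. Hence, for every $m$,
\[
\limsup_{k,l\to\infty}\|y_k-y_l\|_E\le C\sup_k\|y_k(1-\chi_{B_m})\|_E .
\]
The right-hand side tends to $0$ as $m\to\infty$. Thus $f\in E$ and
$y_k\to f$ in norm. Since $0\le f-f_n\le f-y_k$ for $n\ge n_k$, also
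$f_n\to f$ in norm.
\end{proof}

\end{document}
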